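\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lp}{\mathcal{L}_{\psi}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}
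\title{Finite oscillator systems of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The oscillator system of Gurevich, Hadani and Sochen has about $q^{3}$ signals on the finite field $\F_q$. For every $d\geq2$ and every large odd $q$, a system of about $q^{d(d+3)/2-2}$ signals is constructed here. Up to a factor tending to $1$, its autocorrelation, crosscorrelation and supremum are at most $d(d-1)/\sqrt q$, $d^{2}/\sqrt q$ and $d/\sqrt q$. It is closed under the Fourier transform and, up to time-frequency shifts, under the Weil representation. The case $d=2$ gives the parameters of the oscillator system. Over prime fields the size is proved to be optimal, including its leading constant, among systems with these properties whose signals are combinations of trace functions of bounded complexity. The construction uses the Langlands correspondence for $GL_d$.
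\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{digital} \emph{signal} of length $q$, where $q$ is an odd prime power, is a vector in the space $\mathcal H=\mathbb C(\F_q)$ with inner product $\ip{\phi}{\varphi}=\sum_t\phi(t)\overline{\varphi(t)}$. We identify unit signals which differ by a scalar. Fix a non-trivial additive character $\psi$ of $\F_q$. Delay and Doppler effect are modelled by the \emph{shifts}
\[
\mathsf M_w\mathsf L_\tau\varphi(t)=\psi(wt)\varphi(t+\tau),\qquad(\tau,w)\in V=\F_q^2 .
\]
Radar and multiple access communication call for many signals whose shifts are nearly orthogonal, and whose energy is spread out in both time and frequency.

Gurevich, Hadani and Sochen \cite{GHS} obtained such signals from the Weil representation $\rho$ of $Sp=SL_2(\F_q)$, one of whose operators is the Fourier transform. Their \emph{oscillator system} consists of about $q^3$ eigenvectors of tori.\footnote{There are $q(q+1)/2$ split and $q(q-1)/2$ non-split tori. The factor $1/2$ in the second number is missing in \cite{GHS}.} It is permuted by $\rho$, and up to factors $1+O(1/q)$ its autocorrelation, crosscorrelation and supremum are at most $2/\sqrt q$, $4/\sqrt q$ and $2/\sqrt q$. We show that all four properties can be had with an arbitrarily large polynomial number of signals, and we determine how the constants must grow in algebraic constructions. Throughout,
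\[
D=\frac{d(d+3)}2 .
\]

\begin{theorem}\label{main}
Let $d\geq2$, let $q>4d^4$ be odd, and put $\kappa=(1-d^2/\sqrt q)^{-1}$. There is a system $\fS_d$ of unit signals, of size
\[
\#\fS_d=\bigl(1+O_d(1/q)\bigr)\,q^{D-2},
\]
with the following properties.
\begin{enumerate}
\item \emph{Autocorrelation.} If $\varphi\in\fS_d$ and $(\tau,w)\neq0$, then
$|\ip{\varphi}{\mathsf M_w\mathsf L_\tau\varphi}|\leq\kappa\,d(d-1)/\sqrt q$.
\item \emph{Crosscorrelation.} If $\phi\neq\varphi\in\fS_d$ and $(\tau,w)\in V$, then
$|\ip{\phi}{\mathsf M_w\mathsf L_\tau\varphi}|\leq\kappa\,d^2/\sqrt q$.
\item \emph{Supremum.} If $\varphi\in\fS_d$ and $g\in Sp$, then $\|\rho(g)\varphi\|_\infty\leq\kappa\,d/\sqrt q$.
\item \emph{Invariance.} The Fourier transform permutes $\fS_d$, and every $\rho(g)$ permutes the shifts of the members of $\fS_d$. If $q$ is prime and $d\geq3$, then every $\rho(g)$ permutes $\fS_d$ itself.
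\end{enumerate}
\end{theorem}

The first cases are listed below. The top row has the parameters of \cite{GHS}.
\[
\begin{array}{c|c|ccc}
d&\text{size}&\text{autocorrelation}&\text{crosscorrelation}&\text{supremum}\\\hline
2&q^3&2&4&2\\
3&q^7&6&9&3\\
4&q^{12}&12&16&4\\
5&q^{18}&20&25&5
\end{array}
\]

For the converse, call a signal \emph{algebraic of complexity at most $c$} if it is a linear combination of at most $c$ functions, each of which is a delta function or the trace function of a geometrically irreducible middle extension sheaf of weight $0$ and conductor at most $c$. The conductor is the sum of the rank, the number of singularities and the Swan conductors. This class covers the usual constructions by character sums on $\F_p$, their Fourier transforms, and the signals of Theorem \ref{main}. As in \cite{GHS}, a sequence of systems is \emph{stable} if the correlations in Properties 1 and 2 tend to $0$ uniformly.

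\begin{theorem}\label{optimal}
Fix integers $c$ and $d\geq2$, and a real number $\beta$ with $d\leq\beta<d+1$. For primes $p\to\infty$, let $\fS$ be a stable system of algebraic unit signals on $\F_p$ of complexity at most $c$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\|\rho(g)\varphi\|_\infty\leq(\beta+o(1))/\sqrt p$ for all $\varphi\in\fS$ and $g\in Sp$.
\item[(b)] The shifts of the members of $\fS$ are permuted by $\rho$, and the autocorrelation and crosscorrelation are at most $(\beta^2+o(1))/\sqrt p$.
\end{enumerate}
Then
\[
\#\fS\leq\Bigl(\frac{2d+1}{(d+1)^2-\beta^2}+o(1)\Bigr)p^{D-2}.
\]
\end{theorem}

For $\beta=d$ this bound is $(1+o(1))\#\fS_d$. For the other values of $\beta$ it shows that $\fS_d$ still has the largest possible order of magnitude. In particular, among invariant algebraic systems, the exponent $3$ of \cite{GHS} is optimal for every correlation constant in $[4,9)$, and it jumps to $7$ at the constant $9$.

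\begin{remark}
We do not know whether Theorem \ref{optimal} holds for arbitrary signals. In that generality the Welch bounds \cite{We} give only $\#\fS\leq p^{O(d^4)}$ for the correlation constant $d^2$.
\end{remark}

\subsection{Model example (lines and conics)}

The following picture is only motivation. A chirp $\psi(at^2+bt)$ is attached to a line in the plane $V$. An eigenvector of a torus is attached to an orbit of that torus, which is a conic. Suppose that a signal could be attached to every plane curve of degree $d$, each intersection point of two curves contributing $1/\sqrt q$ to their correlation. Such a curve meets a line in $d$ points and a second curve in $d^2$ points. It meets its own translate in $d(d-1)$ finite points. There are about $q^D$ curves, or $q^{D-2}$ up to translation. These are the numbers of Theorem \ref{main}.

For $d\geq3$ a general curve has no symmetry, so there is no subgroup of $Sp$ to diagonalize. We use instead the local systems of rank $d$ on the affine line whose slopes at infinity are at most $2$. This class is almost preserved by the Weil representation, and the correlation bounds follow from Deligne's theorem. The main work is to count its members and to prove that the bounds are attained.

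\subsection{Relation to earlier work}

Wang and Gong \cite{WG} expressed split oscillator signals through products of an additive and a multiplicative character. Further families of this kind are due to Schmidt \cite{Sc} and to Wang, Gong and Yu \cite{WGY}, and general bounds for time-phase signal sets appear in \cite{DFFZ}. These families come from sheaves of rank one. Even after adding all their images under $\rho$, sheaves of rank one and bounded conductor provide only $O(p^{2d-1})$ signals with the constants of Theorem \ref{main} (Remark \ref{rankone}). Thus, for $p^k$ signals, they need a correlation constant and a peak-to-average power ratio (in the sense of Property 3) of order $k^2$. Our systems need about $2k$.

Properties 3 and 4 matter in this comparison. The polynomial phases of degree at most $d^2+1$ give about $p^{d^2-1}$ signals with crosscorrelation constant $d^2$. However, by Proposition \ref{sharp}, their constant in Property 3 is $d^2$, and their correlation with their own images under $\rho$ reaches about $d^4/\sqrt p$.

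We borrow several ideas. Fouvry, Kowalski and Michel \cite{FKM} treated trace functions as a spherical code. The picture of plane curves and the action of $SL_2$ have counterparts for differential equations \cite{Ko,Bo}. Counting local systems by automorphic forms goes back to Drinfeld, and the use of generic local data to force cuspidality appears in \cite{De2,Yu}. Our level structure is Rodier's approximation to the Whittaker model \cite{Ro}, in the form used by Raskin \cite{Ra}, and the finite representations that we use are regular in the sense of Hill \cite{Hi}. Computing monodromy from a Sidon property is a method of Katz \cite{K3}, developed by Forey, Fres\'an and Kowalski \cite{FFK}.

\subsection{Applications}

The radar and CDMA schemes of \cite{GHS} use only Properties 1 and 2, so they apply to $\fS_d$. With $r$ active users, each subject to an arbitrary shift, the interference at a matched filter is at most $\kappa(r-1)d^2/\sqrt q$. Hence about $q^{D-2}$ users can hold private signals, while the number active at one time can be of order $\sqrt q/d^2$.

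\subsection{Structure of the paper}

Sections \ref{rep} and \ref{geo} collect the tools from representation theory and geometry. Section \ref{osc} defines the systems and proves Theorems \ref{main} and \ref{optimal} from two technical statements, Theorem \ref{count} and Proposition \ref{sharp}. These two are proved in the appendices.

\section{Preliminaries from representation theory}\label{rep}

Consider the chirp operators $\mathsf C_a\varphi(t)=\psi(at^2)\varphi(t)$, the scalings $\varphi(t)\mapsto\varphi(st)$ with $s\neq0$, and the Fourier transform
\[
\mathsf F\varphi(w)=q^{-1/2}\sum_t\psi(wt)\varphi(t).
\]
Modulo scalars they generate $\rho(Sp)\simeq Sp$, and together with the shifts they generate the affine group
\[
ASp=V\rtimes Sp
\]
(see \cite{GHS}). This group acts on unit signals and preserves absolute values of inner products. Let $B\subset ASp$ be generated by the shifts, chirps and scalings. By the Bruhat decomposition, $B$ has $q+1$ right cosets:
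\begin{equation}\label{bruhat}
ASp=B\sqcup\bigsqcup_{a\in\F_q}B\,\mathsf F\mathsf C_a .
\end{equation}
If $q=p$ is prime, the shifts and chirps generate a Sylow $p$-subgroup of $ASp$.

\section{Preliminaries from algebraic geometry}\label{geo}

Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. We write $f^{\cK}$ for the trace function of a sheaf $\cK$, and $\Lp$ for the Artin--Schreier sheaf. Slopes are always taken at $\infty$.

\subsection{Sums}

A lisse sheaf $\cK$ which is pure of weight $0$ is geometrically semisimple, and $f^{\cK^\vee}=\overline{f^{\cK}}$. If it is lisse on $\A^1$ and has no geometric invariants, then Deligne's theorem \cite{De} and the Euler--Poincar\'e formula give
\begin{equation}\label{deligne}
\Bigl|\sum_{t\in\F_q}f^{\cK}(t)\Bigr|\leq(\Swan_\infty\cK-\rank\cK)\sqrt q .
\end{equation}

\subsection{Slopes}\label{slopes}

We use the following facts from \cite[Ch.~1]{K1}. An irreducible representation $W$ of the inertia group at $\infty$ has a single slope, which lies in $(\dim W)^{-1}\mathbb Z$. If $W,W'$ have slopes $s,s'$, then the slopes of $W\otimes W'$ are at most $\max(s,s')$, with equality if $s\neq s'$.

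Call $a\in\overline{\F}_q$ \emph{exceptional} for $\cK$ if $\cK\otimes\Lp(at^2)$ has a slope less than $2$. Each irreducible constituent at $\infty$ contributes at most one exceptional value, so there are at most $\rank\cK$ of them.

Every irreducible $W$ of slope at most $2$ has an exceptional value. If the slope is less than $2$, take $a=0$. Otherwise the direct image of $W$ under the tame map $t\mapsto t^2$ has slope $1$. By the break-depression lemma \cite[8.5.7]{K1}, an irreducible representation of slope $1$ acquires slope less than $1$ after a twist by some $\Lp(at)$. The projection formula shows that this $a$ is exceptional for $W$.

\subsection{The geometric Fourier transform}\label{fourier}

Let $\cK$ be a middle extension sheaf of weight $0$ on $\A^1$, all of whose slopes are at least $2$. Its normalized Fourier transform $\widehat{\cK}$ has the following properties (see \cite{Lau} and \cite[7.3--7.5]{K2}). It is lisse on $\A^1$, of weight $0$, with trace function $\mathsf Ff^{\cK}$. Its slopes are at most $2$, it is geometrically irreducible if $\cK$ is, and
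\begin{equation}\label{rank}
\rank\widehat{\cK}=\Swan_\infty\cK-\rank\cK+\sum_{x\in\overline{\F}_q}(\drop_x\cK+\Swan_x\cK).
\end{equation}
The assertion on slopes is the stationary phase formula: a slope $s>1$ gives the slope $s/(s-1)$, and finite singularities give slopes at most $1$.

\section{Oscillator functions of higher degree}\label{osc}

\subsection{Oscillator sheaves}

\begin{definition}
An \emph{oscillator sheaf of degree $d$} is a geometrically irreducible lisse sheaf on $\A^1_{\F_q}$, of rank $d$ and weight $0$, with all slopes at most $2$. Let $\fL_d$ be the set of unit signals proportional to trace functions of such sheaves. The members of $\fE_d=ASp\cdot\fL_d$ are the \emph{oscillator functions of degree $d$}.
\end{definition}

For example, $\fE_1$ consists of the chirps and the delta functions. The group $B$ acts on geometric isomorphism classes of oscillator sheaves by pullbacks and twists, so it preserves $\fL_d$.

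\begin{theorem}\label{count}
The number $n_d(q)$ of geometric isomorphism classes of oscillator sheaves of degree $d$ is $(1+O_d(1/q))q^D$. If $d\geq2$, all but $O_d(q^{D-1})$ of them have trivial stabilizer in $V$.
\end{theorem}

The proof is in Appendix \ref{appcount}. In the rest of this section all degrees are at most some integer $m$, we assume $q>4m^4$, and $\kappa=(1-m^2/\sqrt q)^{-1}<2$. For Theorem \ref{main} we take $m=d$.

\begin{lemma}\label{rotate}
If $\varphi\in\fE_d$, then $\gamma\varphi\in\fL_d$ for all $\gamma\in ASp$ outside at most $d$ right cosets of $B$.
\end{lemma}

\begin{IEEEproof}
Right multiplication permutes the cosets, so we may assume that $\varphi\in\fL_d$, with sheaf $\cF$. If $a$ is not exceptional, all slopes of $\cF\otimes\Lp(at^2)$ equal $2$. By Section \ref{fourier}, its Fourier transform is an oscillator sheaf of rank $2d-d=d$. Now use (\ref{bruhat}).
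\end{IEEEproof}

Similarly, let $\cK$ be any geometrically irreducible middle extension sheaf of weight $0$ and conductor at most $c<q$. Twist it by a non-exceptional chirp and apply (\ref{rank}). This shows that $f^{\cK}$ is proportional to an oscillator function of degree at most $c^2+c$. Hence \emph{every algebraic signal is a combination of boundedly many oscillator functions of bounded degree}.

The correlations of oscillator functions are described by three propositions.

\begin{proposition}[Crosscorrelations]\label{cross}
If $\phi\in\fE_d$ and $\varphi\in\fE_e$ are distinct, then $|\ip\phi\varphi|\leq\kappa\,de/\sqrt q$. The sets $\fE_d$ are disjoint, and $\#\fE_d=(1+O_d(1/q))q^D$.
\end{proposition}

\begin{proposition}[Autocorrelations]\label{auto}
If $\varphi\in\fE_d$ is not fixed by $v\in V$, then $|\ip\varphi{v\varphi}|\leq\kappa\,d(d-1)/\sqrt q$.
\end{proposition}

\begin{proposition}[Sharpness]\label{sharp}
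Fix $c$, and let $q=p\to\infty$ be prime. Let $\varphi=\sum a_i\varphi_i$ and $\varphi'=\sum a_j'\varphi_j'$ be unit signals, where each sum involves at most $c$ distinct oscillator functions, of degrees $d_i,d_j'\leq c$. Then some $\gamma\in ASp$ satisfies
\[
\Bigl(\sum_{d_id_j'>1}|a_ia_j'|^2(d_id_j')^2\Bigr)^{1/2}-o(1)\ \leq\ \sqrt p\,|\ip\varphi{\gamma\varphi'}|\ \leq\ O_c(1),
\]
uniformly in $\varphi$ and $\varphi'$.
\end{proposition}

In particular, the constants $d^2$ and $d$ are asymptotically attained on the orbit of every oscillator function of degree $d\geq2$. Proposition \ref{sharp} is proved in Appendix \ref{appsharp}.

\subsection{Proof of Proposition \ref{cross}}

Let $\cF,\cF'$ be oscillator sheaves of degrees $d,e$ which are not geometrically isomorphic. The trace-zero part of $\End\cF$ and the sheaf $\cF\otimes\cF'^\vee$ have no geometric invariants, and their slopes are at most $2$. By (\ref{deligne}),
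\begin{equation}\label{orth}
\bigl|\,\|f^{\cF}\|^2-q\,\bigr|\leq(d^2-1)\sqrt q,\qquad|\ip{f^{\cF}}{f^{\cF'}}|\leq de\sqrt q .
\end{equation}
So the corresponding unit signals have correlation at most $\kappa\,de/\sqrt q<1$. Geometrically isomorphic oscillator sheaves differ by a constant twist and give the same signal. Therefore $\#\fL_d=n_d(q)$.

Since $d+e<q+1$, Lemma \ref{rotate} provides a single $\gamma$ with $\gamma\phi\in\fL_d$ and $\gamma\varphi\in\fL_e$. This proves the estimate and the disjointness. Finally, counting the pairs $(\gamma,\varphi)\in ASp\times\fE_d$ with $\gamma\varphi\in\fL_d$ gives
\[
\Bigl(1-\frac d{q+1}\Bigr)\#\fE_d\leq\#\fL_d\leq\#\fE_d ,
\]
and Theorem \ref{count} gives the size of $\fE_d$.

\subsection{Proof of Proposition \ref{auto}}

Since $V$ is normal in $ASp$, we may assume that $\varphi\in\fL_d$, with sheaf $\cF$. Write $v=(\tau,w)$ and $v\cF=\cF(t+\tau)\otimes\Lp(wt)$. This sheaf is not geometrically isomorphic to $\cF$. Let $W_i$ be the Jordan--H\"older constituents of $\cF$ at $\infty$, of dimensions $m_i$. For all $i,j$ we have $\Swan(W_i\otimes(vW_j)^\vee)\leq2m_im_j$.

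For $i=j$ there is a saving. By Section \ref{slopes}, $W_i=W\otimes\Lp(at^2)$ for some $a$, where $W$ has slope at most $2-1/m_i$. The quadratic terms cancel in
\[
W_i\otimes(vW_i)^\vee\simeq W\otimes W(t+\tau)^\vee\otimes\Lp\bigl(-(2a\tau+w)t\bigr),
\]
so its slopes are at most $\max(2-1/m_i,1)=2-1/m_i$. Hence
\[
\Swan_\infty\bigl(\cF\otimes(v\cF)^\vee\bigr)\leq2d^2-\sum m_i=2d^2-d .
\]
The proposition follows from (\ref{deligne}) and (\ref{orth}).

\subsection{Proof of Theorem \ref{main}}

Let $\fE_d^*\subset\fE_d$ consist of the signals with trivial stabilizer in $V$. It is stable under $ASp$, and by Theorem \ref{count} and Proposition \ref{cross} it has $(1+O_d(1/q))q^D$ elements. Let $\fS_d$ be a set of representatives for its $V$-orbits. Any such set has the asserted size, and its shifts are permuted by $\rho$. Properties 1 and 2 are Propositions \ref{auto} and \ref{cross}. Property 3 is Proposition \ref{cross} applied to $\rho(g)\varphi\in\fE_d$ and $\delta_t\in\fE_1$.

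It remains to choose the representatives invariantly. Let $H\subset Sp$ be a subgroup such that all stabilizers in $V\rtimes H$ of points of $\fE_d^*$ have order prime to $q$. Such a stabilizer fixes a point of the affine plane $V$, namely the centroid of any of its orbits. Hence every $(V\rtimes H)$-orbit in $\fE_d^*$ contains a signal $\varphi$ whose stabilizer lies in $H$. If $h\varphi=vh'\varphi$ with $h,h'\in H$, then $h^{-1}vh'\in H$, so $v=0$. Thus $H\varphi$ represents each $V$-orbit in $(V\rtimes H)\varphi$ exactly once, and $\fS_d$ can be chosen $H$-invariant. For every odd $q$ this applies to the group of order $4$ generated by $\mathsf F$.

If $q=p$ and $d\geq3$, it applies to $H=Sp$. Indeed, suppose that an element of order $p$ fixes some $\varphi\in\fE_d$. After conjugation into the Sylow subgroup,
\[
\psi(at^2+bt)\varphi(t+\tau)=\lambda\varphi(t),\qquad(a,b,\tau)\neq0 .
\]
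If $\tau=0$, then $\varphi$ is supported on at most two points, contradicting $\|\varphi\|_\infty\leq\kappa d/\sqrt p<1/d$. If $\tau\neq0$, choose a polynomial $P$ of degree at most $3$ with $P(t+\tau)-P(t)=-at^2-bt$. Then $\psi(-P)\varphi$ is an eigenvector of $\mathsf L_\tau$, hence a multiple of an additive character. So $\varphi$ is a polynomial phase of degree at most $3$, and $\varphi\in\fE_1\cup\fE_2$ by (\ref{rank}). This contradicts $d\geq3$.

\subsection{Proof of Theorem \ref{optimal}}

Let $\fE$ be the set of shifts of members of $\fS$. By stability, it has $p^2\#\fS$ elements, with pairwise inner products $o(1)$. Write each $\varphi\in\fE$ as $\sum a_i\varphi_i$, with at most $c$ distinct oscillator functions $\varphi_i$ of bounded degrees $d_i$. By Proposition \ref{cross},
\[
a_i=\ip\varphi{\varphi_i}+o(1),\qquad\sum|a_i|^2=1+o(1).
\]
We claim that
\begin{equation}\label{energy}
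\sum_{d_i\geq2}|a_i|^2d_i^2\leq\beta^2+o(1).
\end{equation}
In case (a), this is Proposition \ref{sharp} with $\varphi'=\delta_0$. In case (b), take $\varphi'=\varphi$. The upper bound of the proposition shows that $\gamma\varphi\in\fE$ differs from $\varphi$, so $\sqrt p\,|\ip\varphi{\gamma\varphi}|\leq\beta^2+o(1)$. The lower bound then gives (\ref{energy}).

Fix $0<\epsilon<1$. Say that $\varphi\in\fE$ is \emph{linked} to an oscillator function $\omega$ if $|\ip\varphi\omega|\geq\epsilon$. Any bounded number of members of $\fE$ have Gram matrix $I+o(1)$. Hence at most $2\epsilon^{-2}$ of them are linked to a given $\omega$, and
\begin{equation}\label{bessel}
\sum_{\varphi\text{ linked to }\omega}|\ip\varphi\omega|^2\leq1+o(1).
\end{equation}
Discard the $O(\epsilon^{-2}p^{D-1})$ members of $\fE$ which are linked to a function of degree less than $d$. For each remaining $\varphi$, let $\mu(\varphi)$ be the sum of $|\ip\varphi{\varphi_i}|^2$ over the linked $\varphi_i$ of degree $d$. The terms which are not linked have total mass at most $c\epsilon^2+o(1)$. So (\ref{energy}) gives
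\[
d^2\mu(\varphi)+(d+1)^2\bigl(1-\mu(\varphi)-c\epsilon^2\bigr)\leq\beta^2+o(1),
\]
that is,
\[
\mu(\varphi)\geq\frac{(d+1)^2-\beta^2}{2d+1}-O(\epsilon^2)-o(1).
\]
On the other hand, $\sum_\varphi\mu(\varphi)\leq(1+o(1))\#\fE_d=(1+o(1))p^D$ by (\ref{bessel}). Letting $p\to\infty$ and then $\epsilon\to0$ proves the theorem.

\begin{remark}\label{rankone}
Consider a sheaf of rank one whose finite conductor has degree $r$, and put $s=\max(2,\Swan_\infty)$. By (\ref{rank}) it gives an oscillator function of degree $d=r+s-1$. Class field theory gives $O(q^{2r+s})=O(q^{2d})$ such sheaves, and they are permuted by $B$. Their images under $ASp$ therefore fill $O(q^{2d-1})$ free $V$-orbits. Together with Proposition \ref{sharp}, this justifies the comparison made in the introduction.
\end{remark}

\appendices

\section{Proof of Theorem \ref{count}}\label{appcount}

The sheaves of degree $1$ are the $\Lp(at^2+bt)$, so $n_1(q)=q^2$. Assume $d\geq2$. Put
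\[
u=1/t,\quad F=\F_q((u)),\quad O=\F_q[[u]],\quad R=O/u^3O,
\]
\[
G=GL_d(F),\quad\Gamma=GL_d(\F_q[t]),\quad K=GL_d(O),\quad K_3=1+u^3M_d(O),\quad\bar K=GL_d(R).
\]
Let $U$ be the upper unitriangular group. Put $\psi_0(\sum c_ju^j)=\psi(c_2)$ and $\theta(n)=\psi_0(\sum n_{i,i+1})$ for $n\in U(F)$. Then $\theta$ also defines a character of $U(R)$. A \emph{$\theta$-vector} is a $K_3$-fixed vector on which $U(O)$ acts through $\theta$.

\subsection{Passage to automorphic forms}

\begin{lemma}\label{local}
Let $\pi$ be an irreducible unitary generic representation of $G$ with $\pi^{K_3}\neq0$. Then its space of $\theta$-vectors is one-dimensional.
\end{lemma}

\begin{IEEEproof}
Realize $\pi$ in its Whittaker model with respect to $\theta$. By the Iwasawa decomposition and the normality of $K_3$ in $K$, some $K_3$-fixed $W$ is non-zero at an element $y=\diag(u^{\lambda_i})$. Invariance under $U\cap K_3$ forces $\lambda_1\geq\dots\geq\lambda_d$. Write $k\in K_3$ as $nb$, with $n\in U\cap K_3$ and $b\in K_3$ lower triangular. Then $y^{-1}by\in K_3$, so $W(ky)=W(y)$. Hence $W'(g)=\int_{K_3}W(gky)\,dk$ is $K_3$-fixed and $W'(1)\neq0$. Averaging $W'$ over $U(O)$ against $\theta^{-1}$ preserves its value at $1$ and gives a non-zero $\theta$-vector.

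Now let $W$ be a $\theta$-vector with $W(1)=0$. We show by induction that $W$ vanishes on the upper left block $GL_j(F)$ for all $j<d$. Suppose that $W(h)\neq0$ with $h\in GL_j(F)$. Multiplying on the right by the unipotent matrix with $x\in O^j$ in column $j+1$ gives $\psi_0((hx)_j)=\psi_0(x_j)$ for all $x$. So the last row of $h$ is congruent to $(0,\dots,0,1)$ modulo $u^3$. Then $h\in U(F)GL_{j-1}(F)K_3$, contradicting the induction hypothesis. Restriction of the Whittaker model to $GL_{d-1}(F)$ is injective \cite{Be}, so $W=0$.
\end{IEEEproof}

Let $\mathcal P$ be the set of cuspidal automorphic representations $\Pi$ of $GL_d$ over $\F_q(t)$ which are unramified outside $\infty$, have central character trivial on $u\in F^\times$, and satisfy $\Pi_\infty^{K_3}\neq0$. Their central characters have finite order.

Lafforgue's theorem \cite{Laf} matches cuspidal representations having central character of finite order with irreducible $\ell$-adic sheaves having determinant of finite order. These sheaves have weight $0$, and the matching agrees with the local correspondence at every place. The local correspondence preserves depth \cite{ABPS}. This means that the largest slope is the least $j/e$ such that $\Pi_\infty$ has a non-zero vector fixed by $1+\mathfrak P^{j+1}$, where $\mathfrak P$ is the radical of a hereditary order of period $e$. For a standard order, $1+\mathfrak P^{2e+1}\supset K_3$. So the slopes are at most $2$ if and only if $\Pi_\infty^{K_3}\neq0$. Thus $\mathcal P$ parametrizes the irreducible lisse sheaves of rank $d$ on $\A^1_{\F_q}$ with slopes at most $2$ and determinant trivial on $u$.

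The group $\mu_d$ acts on $\mathcal P$ by constant twists. The free orbits are those of the geometrically irreducible sheaves, and there are exactly $n_d(q)$ of them. A sheaf in any other orbit is induced from an oscillator sheaf of degree $d/e$ over $\F_{q^e}$, with $e>1$. So the number of non-free orbits is at most
\begin{equation}\label{nonfree}
\sum_{e\mid d,\ e>1}n_{d/e}(q^e).
\end{equation}

Since $\F_q[t]$ is a principal ideal domain, automorphic forms unramified outside $\infty$ are functions on $\Gamma\backslash G$. Cuspidality means the vanishing of
\[
f_N(g)=\int_{N(\F_q[t])\backslash N(F)}f(ng)\,dn
\]
for the unipotent radical $N=N_i$ of each standard parabolic subgroup of type $(i,d-i)$. Let $\cC$ be the space of cuspidal $\theta$-vectors on $u^{\mathbb Z}\Gamma\backslash G$. Cuspidal representations are generic and occur with multiplicity one \cite{Sh}, so Lemma \ref{local} gives
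\[
\cC=\bigoplus_{\Pi\in\mathcal P}\mathbb Cf_\Pi .
\]
An element $\zeta\in\mu_d$ acts on $\cC$ through multiplication by $\zeta^{\operatorname{val}\det}$, permuting these lines as it permutes $\mathcal P$. The space $\cC_0$ of invariants consists of the forms supported where $d$ divides $\operatorname{val}\det$. Each free orbit contributes one dimension to $\cC_0$, and each other orbit contributes at most one.

\subsection{The upper bound}

\begin{lemma}\label{gg}
Let $\fa\subset M_d(R)$ be a unital $\F_q$-subalgebra. The space of functions on $\bar K$ with $f(xyn)=\theta(n)f(y)$ for all $x\in\fa^\times$ and $n\in U(R)$ has dimension at most $q^{3d(d+1)/2}/\#\fa^\times$.
\end{lemma}

\begin{IEEEproof}
Use the perfect pairing $\psi_0(\tr XY)$ on $M_d(R)$. Let $\mathfrak u$ be the strictly upper triangular matrices and $\mathfrak b=\mathfrak u^\perp$ the upper triangular ones. Let $E$ have ones just below the diagonal and zeros elsewhere, so that $\theta(1+X)=\psi_0(\tr EX)$. The dimension is the trace of the averaging projector, which is
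\[
\frac1{\#\fa^\times\,\#\mathfrak u}\sum_{y\in\bar K}\ \sum_{X\in\mathfrak u\cap y^{-1}\fa y}\psi_0(\tr EX)
=\frac1{\#\fa^\times\,\#\fa^\perp}\sum_{\Phi\in\fa^\perp}\#\{y\in\bar K:\ y^{-1}\Phi y\in E+\mathfrak b\}.
\]
To obtain the equality, expand the indicator function of $\fa$ in characters and sum over $X\in\mathfrak u$. The last condition says that the columns of $y$ satisfy $y_{i+1}\in\Phi y_i+Ry_1+\dots+Ry_i$. There are at most $q^{3d}$ choices for $y_1$, and then at most $q^{3i}$ for $y_{i+1}$. The product is $q^{3d(d+1)/2}$.
\end{IEEEproof}

By the Birkhoff decomposition, a form $f\in\cC_0$ is determined by the functions $k\mapsto f(t^ak)$ on $\bar K$, where $t^a=\diag(t^{a_i})$, $a_1\geq\dots\geq a_d$ and $\sum a_i=0$. If $a_i-a_{i+1}\geq2$, then $F=\F_q[t]+uO$ gives
\[
N_i(F)=N_i(\F_q[t])\cdot t^a(N_i\cap K_3)t^{-a}.
\]
In that case $f(t^ak)=f_{N_i}(t^ak)=0$. So at most $2^{d-1}$ vectors $a$ contribute.

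The function $k\mapsto f(t^ak)$ is left invariant under $K\cap t^{-a}\Gamma t^a$. The image of this group in $\bar K$ is $\fa^\times$, where $\fa$ consists of the reductions of matrices whose $(i,j)$ entry is a polynomial in $u$ of degree at most $a_i-a_j$. A pair of entries $(i,j),(j,i)$ with $i\neq j$ contributes $2$ to $\dim\fa$ if $|a_i-a_j|\leq1$, and $3$ otherwise. Hence $\dim\fa=d^2$ for $a=0$. For $a\neq0$ we have $a_1-a_d\geq2$, so $\dim\fa>d^2$. Also $\#\fa^\times\geq(1-1/q)^d\,\#\fa$. Since $3d(d+1)/2-d^2=D$, Lemma \ref{gg} gives
\begin{equation}\label{upper}
n_d(q)\leq\dim\cC_0\leq(1+O_d(1/q))\,q^D .
\end{equation}
Applied over $\F_{q^e}$, this bounds (\ref{nonfree}) by $O_d(q^{D-d^2/4})=O_d(q^{D-1})$.

\subsection{The lower bound}

Call an irreducible representation $\sigma$ of $\bar K$ \emph{good} if, for every $0<i<d$, no non-zero vector is fixed both by $N_i(R)$ and by all $z_c=\diag(cI_i,I_{d-i})$, $c\in\F_q^\times$.

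Extend functions on $GL_d(\F_q)\backslash\bar K$ by zero to $u^{\mathbb Z}\Gamma\backslash G$. If $\sigma$ is good, its isotypic component then consists of cusp forms. Indeed, for block diagonal $g$, the functional $f\mapsto f_{N_i}(g)$ is invariant under $N_i(O)$. It is also invariant under $z_c$, which lies in $\Gamma$, normalizes $N_i$ and commutes with $g$. So it vanishes on this component, and the Iwasawa decomposition gives $f_{N_i}=0$. Therefore \emph{a good $\sigma$ with a non-zero $\theta$-vector contributes at least $\dim\sigma^{GL_d(\F_q)}$ dimensions to $\cC_0$}. We now construct many such $\sigma$.

\subsubsection{The representations}

Put $Q=1+uM_d(R)$ and $Z=1+u^2M_d(\F_q)$. Then $\bar K=GL_d(\F_q)\ltimes Q$, and $Z$ is central in $Q$. Let $\alpha\in E+\mathfrak b$ be the companion matrix of one of the $q^d-q^{d-1}$ monic squarefree polynomials of degree $d$ over $\F_q$. Its centralizer in $M_d(\F_q)$ is the product of fields $\ft=\F_q[\alpha]$. Put $T=\ft^\times$ and
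\[
\psi_\alpha(1+u^2X)=\psi(\tr\alpha X).
\]
The commutator pairing on $Q/Z=M_d(\F_q)$ is $\psi(\tr\alpha[X,Y])$, and its radical is $\ft$. Let $Z'\subset Q$ be the preimage of $\ft$. By the Stone--von Neumann theorem, each of the $q^d$ extensions of $\psi_\alpha$ to $Z'$ lies under a unique irreducible representation $\eta$ of $Q$. It has dimension $q^{d(d-1)/2}$, the group $Z'$ acts on it by scalars, and its character vanishes outside $Z'$. Consequently, if $S\subset Q$ is a subgroup with $S\cap Z'\subset Z$, then a linear character of $S$ which agrees with $\psi_\alpha$ on $S\cap Z$ occurs in $\eta$ with multiplicity
\begin{equation}\label{mult}
\dim\eta\,/\,[S:S\cap Z].
\end{equation}

The group $T$ fixes $\eta$ and has order prime to $q$, so $\eta$ extends to a representation $\Lambda$ of $TQ$. The stabilizer of $\psi_\alpha$ in $\bar K$ is $TQ$. By Clifford theory, as $\chi$ runs over the characters of $T$, the representations
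\[
\sigma(\alpha,\eta,\chi)=\operatorname{Ind}_{TQ}^{\bar K}(\Lambda\otimes\chi^{-1})
\]
are irreducible and pairwise distinct, and they exhaust those lying over $\psi_\alpha$. Each has a non-zero $\theta$-vector: the character $\theta$ of $U(R)\cap TQ=U(R)\cap Q$ occurs in $\eta$ by (\ref{mult}), and Mackey's formula applies. Moreover, $\dim\sigma(\alpha,\eta,\chi)^{GL_d(\F_q)}$ equals the multiplicity $m(\chi)$ of $\chi$ in $\Lambda|_T$, and $\sum_\chi m(\chi)=\dim\eta$.

\begin{lemma}\label{bad}
For fixed $\alpha,\eta$, the sum of $m(\chi)$ over the $\chi$ for which $\sigma(\alpha,\eta,\chi)$ is not good is at most $2^{d+1}q^{-1}\dim\eta$.
\end{lemma}

\begin{IEEEproof}
Let $v\neq0$ be fixed by $N_i(R)$ and all $z_c$. Decompose $v=\sum v_{\alpha'}$ under $Z$, where $\alpha'$ runs over the conjugates of $\alpha$. Each component is fixed by $N_i(R)\cap Q$. If $v_{\alpha'}\neq0$, then $\psi_{\alpha'}$ is trivial on $N_i(R)\cap Z$, so $\alpha'$ is block upper triangular. Its diagonal blocks have coprime characteristic polynomials, so it is conjugate under $N_i(\F_q)$ to a block diagonal matrix. We may therefore take $\alpha'$ block diagonal, and then every $z_c$ fixes $v_{\alpha'}$. Conjugating $\alpha'$ back to $\alpha$, we obtain an idempotent $e\in\ft$, $e\neq0,1$, and a non-zero vector of $\Lambda\otimes\chi^{-1}$ fixed by
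\[
N_e=1+u\,eM_d(R)(1-e)\qquad\text{and by all}\qquad z_{e,c}=ce+(1-e).
\]

Fix such an $e$, of rank $a$, and put $b=d-a$. By (\ref{mult}), the space $\eta^{N_e}$ has dimension $q^{-ab}\dim\eta=q^{a(a-1)/2+b(b-1)/2}$. The centralizer of $e$ in $Q$ acts on this space. Applying the Stone--von Neumann theorem to the two blocks, we see that its irreducible representations over $\psi_\alpha$ have exactly this dimension. So it acts irreducibly, and by Schur's lemma $\Lambda(z_{e,c})$ acts on $\eta^{N_e}$ by a scalar $\nu_e(c)$. The characters $\chi$ which fail because of $e$ must satisfy $\chi(z_{e,c})=\nu_e(c)$ for all $c$.

The commutator pairing between $eM_d(\F_q)(1-e)$ and $(1-e)M_d(\F_q)e$ is perfect. Hence the spaces
\[
\eta(1+uY)\,\eta^{N_e},\qquad Y\in(1-e)M_d(\F_q)e,
\]
belong to distinct characters of $N_e$, and their direct sum is all of $\eta$. The element $z_{e,c}$ permutes them by $Y\mapsto c^{-1}Y$, and this action of $\F_q^\times$ is free away from $Y=0$. So the multiplicity of $\nu_e$ in $\Lambda$ is at most
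\[
\Bigl(1+\frac{q^{ab}-1}{q-1}\Bigr)q^{-ab}\dim\eta\leq\frac2q\dim\eta .
\]
Finally, $\ft$ has at most $2^d$ idempotents.
\end{IEEEproof}

By Lemma \ref{local}, each $f_\Pi$ generates an irreducible representation $\sigma(\Pi)$ of $\bar K$. It is the only constituent of $\Pi_\infty^{K_3}$ with a non-zero $\theta$-vector, and constant twists do not change it. Call $\Pi$ \emph{regular} if $\sigma(\Pi)$ is one of the $\sigma(\alpha,\eta,\chi)$. By Lemma \ref{bad}, the part of $\cC_0$ lying in the span of the regular $f_\Pi$ has dimension at least
\[
(q^d-q^{d-1})\cdot q^d\cdot\bigl(1-2^{d+1}/q\bigr)q^{d(d-1)/2}=(1-O_d(1/q))\,q^D .
\]
Subtracting (\ref{nonfree}), we find $(1-O_d(1/q))q^D$ classes of oscillator sheaves with regular $\Pi$. Together with (\ref{upper}), this proves the formula for $n_d(q)$ and shows that all but $O_d(q^{D-1})$ classes are regular.

\subsubsection{Stabilizers}

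It remains to show that $v=(\tau,w)\neq0$ fixes no regular class. Translation by $\tau$ acts on $R$ by $u\mapsto u-\tau'u^2$, with $\tau'=\pm\tau$. The Hecke character of $\Lp(wt)$ is trivial on $1+u^2O$ and sends $1+cu$ to $\psi(w'c)$, where $w'\neq0$ if and only if $w\neq0$. Thus $v$ transforms $\sigma(\Pi)=\sigma(\alpha,\eta,\chi)$ into an irreducible representation which again lies over $\psi_\alpha$. That representation has a non-zero $\theta$-vector, so it is $\sigma(v\Pi)$. Its character of $Z'$ differs from that of $\eta$ by
\[
1+uX\longmapsto\psi\bigl(\tr\,(w'-\tau'\alpha)X\bigr),\qquad X\in\ft .
\]
This character is non-trivial, because $\alpha$ is not scalar and the trace form on $\ft$ is non-degenerate. Hence $\sigma(v\Pi)\not\simeq\sigma(\Pi)$, and $v\Pi$ is not a constant twist of $\Pi$. Theorem \ref{count} is proved.

\begin{remark}[Construction]
The proof also describes the signals without sheaves. Up to normalization, the value at $x\in\F_q$ of the signal attached to $\Pi$ is the eigenvalue on $f_\Pi$ of the first Hecke operator at the place $t=x$. So $\fL_d$ is obtained by diagonalizing $q$ commuting operators on the finite-dimensional space $\cC$.
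\end{remark}

\section{Proof of Proposition \ref{sharp}}\label{appsharp}

\subsection{The correlation sheaves}

By Lemma \ref{rotate}, we may assume that the $\varphi_i$ and $\varphi_j'$ come from oscillator sheaves $\cF_i$ and $\cF_j'$. By (\ref{orth}) the coefficients are bounded, and we may take $\varphi_i=p^{-1/2}f^{\cF_i}$ and $\varphi_j'=p^{-1/2}f^{\cF_j'}$, at the cost of changing $|a_i|$ and $|a_j'|$ by $o(1)$. Put $n_{ij}=d_id_j'$ and $f_{ij}(x,y)=f^{\cF_i}(x)\overline{f^{\cF_j'}(y)}$. For $\xi\in\F_p^5$ let
\[
P_\xi=\xi_1x^2+\xi_2xy+\xi_3y^2+\xi_4x+\xi_5y,\qquad
S_{ij}(\xi)=\frac1p\sum_{x,y}f_{ij}(x,y)\psi(P_\xi(x,y)).
\]
If $\xi_2\neq0$, the operator $\gamma_\xi$ with kernel $p^{-1/2}\psi(-P_\xi)$ lies in $ASp$, and
\begin{equation}\label{corr}
\sqrt p\,\ip\varphi{\gamma_\xi\varphi'}=\sum_{i,j}a_i\overline{a_j'}\,S_{ij}(\xi).
\end{equation}

Push $\cF_i\boxtimes\cF_j'^\vee$ forward along the closed embedding $(x,y)\mapsto(x^2,xy,y^2,x,y)$ and take the Fourier transform on $\A^5$. Up to a shift, the result is a pure perverse sheaf \cite{Lau}. Hence, on a dense open set $X\subset\{\xi_2\neq0\}$, each $S_{ij}$ is the trace function of a lisse sheaf $\cG_{ij}$ of weight $0$. The complexity bounds of \cite[\S\S6--7]{QST} give the following uniformity. We may take $X$ to be the complement of a hypersurface of degree $O_c(1)$, and the Betti numbers on $X$ of any fixed tensor construction in the $\cG_{ij}$ are bounded in terms of $c$ and that construction, independently of $p$.

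To compute the rank, take $\xi_2\neq0$ and $\xi_3$ not exceptional for $\cF_j'^\vee$. Integration over $y$ gives an oscillator sheaf $\cF''$ of degree $d_j'$ in the variable $x$. For all but finitely many $\xi_1$, all slopes of
\begin{equation}\label{line}
\cF_i\otimes\cF''\otimes\Lp(\xi_1x^2)
\end{equation}
equal $2$. Its Fourier transform is then lisse of rank $n_{ij}$ on the whole $\xi_4$-line. These lines are Zariski dense, so one of them meets $X$. Thus $\rank\cG_{ij}=n_{ij}$.

\subsection{Monodromy}

\begin{lemma}\label{mono}
For $p$ large in terms of $c$, the geometric monodromy group of $\bigoplus\cG_{ij}$ contains $\prod SL_{n_{ij}}$.
\end{lemma}

\begin{IEEEproof}
In odd characteristic, $z+z'$ and $zz^{T}+z'z'^{T}$ determine the unordered pair of vectors $\{z,z'\}$. Orthogonality of characters therefore gives
\[
p^{-5}\sum_\xi|S_{ij}(\xi)|^2|S_{kl}(\xi)|^2\leq p^{-4}\bigl(\|f_{ij}\|^2\|f_{kl}\|^2+|\ip{f_{ij}}{f_{kl}}|^2\bigr),
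\]
and the same holds over every $\F_{p^r}$. As $r\to\infty$, the right side tends by (\ref{orth}) to $2$ if $(i,j)=(k,l)$, and to $1$ otherwise. By Deligne's theorem, the upper limit of the left side, restricted to $X$, is the dimension of the geometric invariants of $\End\cG_{ij}\otimes\End\cG_{kl}$. So the trace-zero parts of the $\End\cG_{ij}$ with $n_{ij}\geq2$ are geometrically irreducible and pairwise non-isomorphic.

Let $n=n_{ij}\geq2$, and let $M$ be the geometric monodromy group of $\cG_{ij}$. Its identity component is semisimple \cite{De}, and it acts irreducibly on $\mathfrak{sl}_n$. By Larsen's alternative \cite[Thm.~1.1.6]{K3}, such a group either contains $SL_n$ or is finite.

Suppose that $M$ is finite. The linear span of a normal abelian subgroup is a commutative $M$-stable algebra of matrices, so it consists of scalars. By Jordan's theorem, the order of $M$ modulo scalars is then bounded in terms of $n$, and hence is prime to $p$. The affine line has no non-trivial connected \'etale Galois cover of degree prime to $p$. So the Fourier transform of (\ref{line}) has scalar geometric monodromy, that is, it is a sum of $n$ copies of a sheaf of rank one. By Fourier inversion the same holds for (\ref{line}). A tensor product of matrices is scalar only if both factors are scalar. Since $\cF_i$ and $\cF''$ are geometrically irreducible, $n=1$, a contradiction.

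Thus each monodromy group contains $SL_{n_{ij}}$. No two of the $\cG_{ij}$ of rank at least $2$ agree up to duality and a twist of rank one, because their endomorphism sheaves differ. These are the hypotheses of the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{K2}, whose conclusion is the lemma.
\end{IEEEproof}

\subsection{Large values}

For $\xi\in X(\F_p)$, the semisimplified Frobenius defines a conjugacy class $g_\xi$ in $\mathbb U=\prod U(n_{ij})$. The expression (\ref{corr}) equals $h(g_\xi)$, where
\[
h(g)=\sum_{i,j}a_i\overline{a_j'}\tr g_{ij}.
\]
In particular it is $O_c(1)$. Put $\mathbb U'=\prod SU(n_{ij})$ and $A^2=\sum_{n_{ij}>1}|a_ia_j'|^2n_{ij}^2$.

Every coset of $\mathbb U'$ contains a tuple of scalar matrices. Multiply its entries by independent, uniformly distributed $n_{ij}$-th roots of unity. This stays in the coset, and the mean of $|h|^2$ is at least $A^2$. So $|h|\geq A$ somewhere on every coset. Fix $\epsilon>0$; we may assume $A>\epsilon$. Since $h$ has a bounded Lipschitz constant, $|h|\geq A-\epsilon$ on a proportion at least $\delta=\delta(c,\epsilon)>0$ of every coset.

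For fixed $r$, expand $|h|^{2r}$ in irreducible characters of $\mathbb U$. There are boundedly many terms, with bounded coefficients. Consider an irreducible representation which is non-trivial on $\mathbb U'$. By Lemma \ref{mono}, the associated sheaf has no geometric invariants. By Deligne's theorem and the bound on Betti numbers, its character has mean $O_{c,r}(p^{-1/2})$ over the $g_\xi$. The remaining terms add up to the function $g\mapsto\int_{\mathbb U'}|h(gg')|^{2r}dg'$. Therefore
\[
\frac1{\#X(\F_p)}\sum_{\xi\in X(\F_p)}|h(g_\xi)|^{2r}\geq\delta\,(A-\epsilon)^{2r}-O_{c,r}(p^{-1/2}).
\]
Taking first $r$ and then $p$ large in terms of $c$ and $\epsilon$, we find $\xi$ with $|h(g_\xi)|\geq A-2\epsilon$. The element $\gamma_\xi$ proves the proposition.

\end{document}
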